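\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\E{\mathbf{E}}
\def\P{\mathbf{P}}
\def\Q{\mathbf{Q}}
\def\N{\mathcal{N}}
\def\Ind{\mathbf{1}}
\def\eps{\varepsilon}
\def\Uin{U^{\mathrm{in}}}
\def\Uout{U^{\mathrm{out}}}

\begin{document}

\title{A comparison proof of the Yaglom-type theorems for branching Brownian motion with absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study branching Brownian motion with critical drift towards an absorbing barrier. Maillard and Schweinsberg found the exact asymptotics of the probability of survival until time $t$, and proved a Yaglom-type limit theorem under conditioning on this event. We give a short proof of both results in their original generality. An explicit sub- and supersolution of the FKPP equation determine the survival probability up to a factor $1+o(1)$, uniformly in the starting point. The conditional limit theorem follows by running the same equation from other initial data. The proof uses no continuous-state branching process and no earlier estimate on survival probabilities or particle configurations.
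\end{abstract}

\section{Introduction and main results}

We study a system that starts from finitely many particles in $(0,\infty)$. The particles follow independent Brownian motions with drift $-1$ and are removed on hitting $0$. At rate $\beta$, each one is replaced by an independent number of children, equal to $k\ge0$ with probability $p_k$. The offspring law has mean $m+1>1$ and finite variance, and $\beta=1/(2m)$. With this choice the drift is the weakest one that forces extinction \cite{kesten}.

Our purpose is to give a simpler proof of the main results of Maillard and Schweinsberg \cite{ms}. These are their Theorems 1.1, 1.3 and 1.5 and Proposition 1.4, which we restate below. Their argument shows that a weighted particle count converges to Neveu's continuous-state branching process. It rests on moment estimates below a curved barrier, on the survival and configuration estimates of Berestycki, Berestycki and Schweinsberg \cite{bbs,bbs3}, and on Bramson's bounds for the maximal displacement. Their method was later adapted to slightly subcritical drift in \cite{blms}. The proof given here needs only McKean's representation, the existence of the critical travelling wave, and elementary facts about the heat equation. The further results in \cite[Section 2]{ms} are neither used nor reproved.

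\subsection{Some notation}

We write $\P_x$ for the law of the process started from one particle at $x$, and $\P_\nu$ when it starts from a nonempty configuration $\nu$. If $\nu$ is random, $\P_\nu$ includes the average over $\nu$. The particles alive at time $s$ have positions $X_i(s)$, $i\in N_s$. Their number is $M(s)$, their largest position is $R(s)$, and $\zeta=\inf\{s:M(s)=0\}$. Let $f$ be the generating function of $(p_k)$ and $q$ its smallest fixed point in $[0,1]$. Put
\[
c=\Big(\frac{3\pi^2}{2}\Big)^{1/3},\qquad L(t)=ct^{1/3},\qquad
z_t(x)=L(t)\sin\Big(\frac{\pi x}{L(t)}\Big)e^{x-L(t)}\Ind_{\{x\le L(t)\}},
\]
and $Z_t=\sum_{i\in N_0}z_t(X_i(0))$. In \cite{ms}, $L(t)$ and $Z_t$ are called $L_t(0)$ and $Z_t(0)$.

The arrows $\Rightarrow$ and $\to_p$ stand for convergence in law and in probability, and $V$ is an exponential random variable with mean $1$. The positive constants $C,C_0,C_1,\dots$ depend only on the offspring law, and $C$ may vary between occurrences. We write $g_1\asymp g_2$ if $C^{-1}g_2\le g_1\le Cg_2$. For positive functions on $(0,\infty)$ that depend on a parameter,
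\[
g_1\simeq g_2\qquad\text{means}\qquad \sup_{x>0}\Big|\frac{g_1(x)}{g_2(x)}-1\Big|\to0 .
\]

\subsection{The probability of long survival}

For fixed $x$, Kesten \cite{kesten} determined $\P_x(\zeta>t)$ up to a factor $e^{O(\log^2t)}$. For binary branching, this was improved in \cite{bbs} to $\P_x(\zeta>t)\asymp z_t(x)$ for $x\le L(t)-1$. The following two theorems of \cite{ms} give exact asymptotics.

\begin{theorem}\label{survival}
There is $\alpha>0$ with the following properties as $t\to\infty$.
\begin{enumerate}
\item If the possibly random configurations $\nu_t$ satisfy $Z_t\Rightarrow Z$ and $L(t)-R(0)\to_p\infty$, then $\P_{\nu_t}(\zeta>t)\to1-\E[e^{-\alpha Z}]$.
\item If the $\nu_t$ are deterministic and satisfy
\begin{equation}\label{initial}
Z_t\to0,\qquad L(t)-R(0)\to\infty,
\end{equation}
then $\P_{\nu_t}(\zeta>t)\sim\alpha Z_t$. Thus $\P_x(\zeta>t)\sim\alpha\pi xe^{x-L(t)}$ for each $x>0$.
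\end{enumerate}
\end{theorem}

\begin{theorem}\label{front}
For all $x,v\in\R$,
\[
\lim_{t\to\infty}\P_{L(t)+x}(\zeta\le t+vt^{2/3})=\phi(x-cv/3),
\]
where $\phi:\R\to(0,1)$ solves $\frac12\phi''-\phi'=\beta(\phi-f\circ\phi)$ with $\phi(-\infty)=1$ and $\phi(\infty)=q$.
\end{theorem}

The constant $\alpha$ and the function $\phi$ are given in \eqref{alphaphi}.

\subsection{The conditioned process}

Kesten \cite{kesten} showed that, given $\zeta>t$, both $\log M(t)$ and $R(t)$ are $O(t^{2/9}(\log t)^{2/3})$ with high probability. Their limit laws were found in \cite{ms}. In the next two statements, the $\nu_t$ are deterministic and satisfy \eqref{initial}, and convergence is under $\Q_t=\P_{\nu_t}(\,\cdot\mid\zeta>t)$ as $t\to\infty$.

\begin{proposition}\label{extinction}
The variable $\xi_t=t^{-2/3}(\zeta-t)$ satisfies $\xi_t\Rightarrow3V/c$.
\end{proposition}

\begin{theorem}\label{yaglom}
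Let $s=s(t)\in[0,t]$.
\begin{enumerate}
\item When $t^{-2/3}(t-s)\to\sigma\in[0,\infty)$,
\[
\big(\xi_t,\ t^{-2/9}\log M(s),\ t^{-2/9}R(s)\big)\Rightarrow
\Big(\frac{3V}c,\ c\Big(\sigma+\frac{3V}c\Big)^{1/3},\ c\Big(\sigma+\frac{3V}c\Big)^{1/3}\Big).
\]
\item When $t^{2/3}\ll t-s\ll t$, put $a_t=((t-s)/t)^{2/3}$ and $b_t=L(t-s)-\log(t-s)$. Then
\[
\big(\xi_t,\ a_t(\log M(s)-b_t),\ a_t(R(s)-b_t)\big)\Rightarrow\Big(\frac{3V}c,\ V,\ V\Big).
\]
\end{enumerate}
\end{theorem}

\section{Tools, heuristics, and a uniform estimate}

This section sets up the equation and states the two propositions from which everything else is deduced.

\subsection{Connections with the FKPP equation}

Let $g:(0,\infty)\to[0,1]$ be measurable. Mark the particles alive at time $t$ independently, a particle at $y$ with probability $g(y)$. The probability under $\P_x$ that some particle is marked is
\[
S_tg(x)=1-\E_x\Big[\prod_{i\in N_t}\big(1-g(X_i(t))\big)\Big].
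\]
In particular, $u_t(x):=\P_x(\zeta>t)=S_t1(x)$. The branching property gives $S_{t+s}=S_tS_s$. Keeping each mark with probability $1/K$ shows that $S_t(g/K)\ge K^{-1}S_tg$ for $K\ge1$. Since $S_t$ preserves order, it follows that
\begin{equation}\label{order}
g_1\le Kg_2\quad\text{implies}\quad S_tg_1\le KS_tg_2\qquad(K\ge1).
\end{equation}
Let $k_t$ be the transition density of driftless Brownian motion killed at $0$. A union bound and the many-to-one formula give
\begin{equation}\label{linear}
S_tg(x)\le\int_0^\infty e^{x-y}k_t(x,y)g(y)\,dy,\qquad k_t(x,y)\le\min\{t^{-1/2},\,xyt^{-3/2}\}.
\end{equation}
Let $\theta_t(\lambda)$ be the probability of a mark when absorption is switched off and every particle is marked with probability $\lambda\in(0,1]$. Without absorption, the population dies out with probability $q$ and otherwise tends to infinity. Hence
\begin{equation}\label{GW}
S_tg\le\theta_t(1),\qquad\lim_{t\to\infty}\theta_t(\lambda)=1-q.
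\end{equation}

Write $F(u)=\beta(1-u-f(1-u))=u/2-G(u)$. Then $G(0)=G'(0)=0$, and $G''(u)=\beta f''(1-u)$ is bounded and positive on $[0,1)$. Extend $G$, and with it $F$, to a $C^1$ function on $\R$ by making $G$ affine on each side of $[0,1]$. Then $F$ is Lipschitz, and
\begin{equation}\label{G}
0\le G(u)\le C_0\max\{u,0\}^2,\qquad G(u)/u\text{ is strictly increasing on }(0,\infty).
\end{equation}
For a function $U(t,x)$, set
\begin{equation}\label{N}
\N U=\partial_tU-\tfrac12\partial_x^2U+\partial_xU-F(U)
=e^x\big(\partial_t-\tfrac12\partial_x^2\big)(e^{-x}U)+G(U).
\end{equation}
We use McKean's representation \cite{mckean} (see \cite{hhk} for the model with absorption), with standard parabolic regularity, in the following form. The function $U(t,x)=S_tg(x)$ is $C^{1,2}$ on $(0,\infty)\times[0,\infty)$, vanishes at $x=0$, and solves $\N U=0$. It is continuous up to $t=0$ if $g$ is continuous and $g(0+)=0$.

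A bounded continuous function is a \emph{supersolution} if, near each interior point of its domain, it is the minimum of one or two $C^{1,2}$ functions with $\N U\ge0$. \emph{Subsolutions} are defined likewise, with maxima and $\N U\le0$. We recall the comparison principle.

\begin{lemma}\label{comparison}
Let $I$ be $[0,\infty)$ or $[0,\ell]$, and let $g$ be continuous with $g(0+)=0$. If a supersolution $U$ on $[0,\infty)\times I$ satisfies $U(t,x)\ge S_tg(x)$ at $t=0$ and at the endpoints of $I$, then it does so everywhere. The same holds for subsolutions with the inequality reversed.
\end{lemma}

\begin{proof}
Let $\Lambda$ be a Lipschitz constant of $F$. If the claim fails, then for some $t_1,\eta>0$ the function $e^{-\Lambda t}(S_tg-U)-\eta x$ has a positive maximum on $[0,t_1]\times I$, at a point with $t>0$ and $x$ interior. Let $U_1$ be a smooth piece that equals $U$ there. At this point, $\Delta=S_tg-U_1$ satisfies $\partial_t\Delta\ge\Lambda\Delta>0$, $\partial_x\Delta>0$ and $\partial_x^2\Delta\le0$. Hence $\N U_1<\N(S_tg)=0$, a contradiction. For subsolutions, use $U-S_tg$.
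\end{proof}

\subsection{The travelling wave and the survival profile}

The function $F$ is strictly concave on $[0,1-q]$, vanishes at both ends, and has $F'(0)=1/2$. By the theorem of Kolmogorov, Petrovskii and Piskunov \cite{kpp}, there is an increasing $w:\R\to(0,1-q)$, unique up to translation, such that
\[
\tfrac12w''-w'+F(w)=0,\qquad w(-\infty)=0,\qquad w(\infty)=1-q.
\]
Its tail is classical, and we include the short derivation.

\begin{lemma}\label{wave}
We have $0\le w'\le w$. Moreover, $w$ can be translated so that, for some $A>0$,
\begin{equation}\label{tail}
h(y):=e^yw(-y)=Ay+o(1)\qquad\text{as }y\to\infty.
\end{equation}
\end{lemma}

\begin{proof}
We have $h''(y)=2e^yG(w(-y))>0$ and $h(-\infty)=0$. So $h'>0$, which says that $w'<w$. The function $\rho=h'/h>0$ satisfies $\rho'\le2C_0w(-y)-\rho^2$, and therefore $\rho(y)\to0$ as $y\to\infty$. Thus $h=O(e^{y/4})$ and $h''\le2C_0e^{-y}h^2=O(e^{-y/2})$. Integrating twice gives $h(y)=A_1y+B_1+o(1)$ with $A_1>0$. Replace $w$ by $w(\,\cdot+B_1/A_1)$.
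\end{proof}

We fix this translate and define
\begin{equation}\label{alphaphi}
\alpha=\pi^{-1}Ae^{-3/4},\qquad\phi(x)=1-w(x-\tfrac34).
\end{equation}

\begin{remark}
The wave $\psi$ used in \cite{ms} satisfies $1-\psi(-y)=(y-a+o(1))e^{-y}$ for a constant $a$. Hence $1-\psi(x)=w(x-\log A)$ and $A=e^{-a}$. So \eqref{alphaphi} agrees with the formulas $\alpha=\pi^{-1}e^{-a-3/4}$ and $\phi(x)=\psi(x+\log(\alpha\pi))$ found there.
\end{remark}

Let $\chi(x)=\sin(\pi x)/(\pi(1-x))$ for $0\le x<1$, and $\chi(x)=1$ for $x\ge1$. Define
\[
\Phi_t(x)=w\big(x-L(t)-\tfrac34\big)\,\chi\big(x/L(t)\big).
\]
The function $\chi$ is nondecreasing, and $\chi(x)/\min\{x,1\}$ extends to a positive continuous function on $[0,\infty)$. In particular, $\chi(\cdot/\ell)\simeq\chi(\cdot/L)$ when $\ell/L\to1$. As $\log w$ is Lipschitz,
\begin{equation}\label{shift}
\Phi_{t'}\simeq\Phi_t\qquad\text{when }t\to\infty\text{ and }t'-t=o(t^{2/3}).
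\end{equation}
Also, writing $L=L(t)$ and $y=L-x$, we have for $0<x<L$
\begin{equation}\label{shape}
z_t(x)=\pi ye^{-y}\chi(x/L),\qquad
\frac{\Phi_t(x)}{\alpha z_t(x)}=\frac{h(y+\frac34)}{Ay},\qquad
\Phi_t(x)\asymp\frac xL(1+y)e^{-y},
\end{equation}
while $\Phi_t\asymp1$ on $[L,\infty)$.

The central estimate says that the semigroup almost preserves the family $(\Phi_t)$.

\begin{proposition}\label{invariance}
For each $\eta>0$ there is $T_0$ such that
\[
e^{-\eta}\Phi_{T+s}\le S_s\Phi_T\le e^\eta\Phi_{T+s}\qquad\text{for all }T\ge T_0,\ s\ge0.
\]
\end{proposition}

By \eqref{shift}, a bounded shift in time has no effect in the limit. A crude comparison at a single time is therefore enough to obtain the next result, which contains Theorems \ref{survival} and \ref{front}.

\begin{theorem}\label{uniform}
As $t\to\infty$, we have $u_t\simeq\Phi_t$.
\end{theorem}

The picture of $u_t$ as a sine arch joined to a travelling wave is due to Derrida and Simon \cite{ds}, who argued nonrigorously. They also proposed studying the conditioned process by changing the initial data in the equation. Our proof makes their picture rigorous and carries it to the order at which the shift $3/4$ appears.

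\subsection{Converting levels into times}

For large $r$, define $T(r)$ by
\begin{equation}\label{Tr}
L(T(r))=r+3\log r .
\end{equation}
Heuristically, a population whose maximum is near $r$, or whose size is near $e^r$, has a remaining lifetime near $T(r)$. This relation comes from \cite{bbs3}, and the idea of linking the configuration at time $s$ to the extinction time comes from \cite{ms}. We prove and use it in the following form.

\begin{proposition}\label{entrance}
Let $g$ be either $\Ind_{(r,\infty)}$ or the constant $e^{-r}$. For all large $r$, with $T=T(r)$ and $\tau=2L(T)^2$, we have $S_\tau g\asymp\Phi_T$.
\end{proposition}

\subsection{Organization of the paper}

Sections \ref{sec:survival} and \ref{sec:cond} deduce the main results from Propositions \ref{invariance} and \ref{entrance}. These propositions are proved, independently of each other, in Sections \ref{sec:barriers} and \ref{sec:entrance}. The survival asymptotics need only Sections \ref{sec:survival} and \ref{sec:barriers}.

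\section{The probability of long survival}\label{sec:survival}

\begin{proof}[Proof of Theorem \ref{uniform}]
Fix $\eta>0$ and let $T=T_0$ be as in Proposition \ref{invariance}. Choose $b$ such that $\Phi_T\ge e^{-\eta}(1-q)$ on $[b,\infty)$. On $(0,b]$, the ratio $\Phi_T(x)/x$ is bounded away from zero. By \eqref{linear} and \eqref{GW}, $u_t(x)\le\min\{xe^xt^{-3/2},\theta_t(1)\}$ and $\theta_t(1)\to1-q$. Hence $u_{t_0}\le e^{2\eta}\Phi_T$ for some $t_0$. Also $u_0=1\ge\Phi_T$. Now \eqref{order} and Proposition \ref{invariance} give
\[
e^{-\eta}\Phi_{T+t}\le u_t\le e^{3\eta}\Phi_{T+t-t_0}\qquad(t\ge t_0).
\]
Apply \eqref{shift} and let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{survival}]
By Theorem \ref{uniform}, \eqref{shape} and \eqref{tail}, we have $-\log(1-u_t(x))\sim\alpha z_t(x)$ as $L(t)-x\to\infty$, uniformly in $x>0$. Therefore, if $L(t)-R(0)\to_p\infty$,
\begin{equation}\label{product}
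\P_{\nu_t}(\zeta\le t\mid\nu_t)=\prod_{i\in N_0}\big(1-u_t(X_i(0))\big)=e^{-\alpha_tZ_t}
\end{equation}
on the event $\{R(0)<L(t)\}$, where $\alpha_t\to_p\alpha$. Taking expectations gives part 1. For part 2, use $1-e^{-z}\sim z$ as $z\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{front} and Proposition \ref{extinction}]
Put $t'=t+vt^{2/3}$, so that $L(t')-L(t)\to cv/3$. Theorem \ref{uniform} gives $u_{t'}(L(t)+x)\to w(x-cv/3-3/4)$, which is Theorem \ref{front}. Under \eqref{initial}, the first formula in \eqref{shape} gives $Z_{t'}\sim e^{-cv/3}Z_t$. Applying \eqref{product} to $\nu_t$ at both times $t$ and $t'$, we get $\Q_t(\xi_t>v)\to e^{-cv/3}$ for $v\ge0$.
\end{proof}

\section{Conditioning on survival}\label{sec:cond}

We first show that a bounded factor in the initial data is eventually forgotten. As in Fife and McLeod \cite{fm}, the idea is to trade an error in height for a shift of the front.

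\begin{lemma}\label{forget}
Fix $K\ge1$, and let $T\to\infty$ and $s/T\to\infty$. If $g$, which may depend on $T$ and $s$, takes values in $[0,1]$ and satisfies $K^{-1}\Phi_T\le g\le K\Phi_T$, then $S_sg\simeq\Phi_{T+s}$.
\end{lemma}

\begin{proof}
Fix $\eta>0$ and write $L=L(T)$. We choose constants $d,b,B>0$ that do not depend on $T$ or $g$. On $[L,\infty)$ we have $g\ge\lambda:=w(-3/4)/K$. By \eqref{GW}, choose $d$ with
\[
e^{-\eta}(1-q)<\theta_d(\lambda)\le\theta_d(1)<e^\eta(1-q).
\]
The probability that some particle falls a distance $b$ below the starting point by time $d$ tends to zero as $b\to\infty$. So we can choose $b$ such that
\[
S_dg\ge e^{-\eta}(1-q)\ \text{ on }[L+b,\infty),\qquad w(b-\tfrac34)\ge e^{-\eta}(1-q).
\]
On $(-\infty,b]$, the function $w(z)$ lies between two positive multiples of $(1+|z|)e^z$. So we can choose $B$ such that $w(z-B)\le w(z)/(2K)$ for all $z\le b$.

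Define $T_\pm$ by $L(T_\pm)=L\pm B$. For large $T$, \eqref{order}, \eqref{shift} and Proposition \ref{invariance} give $\Phi_T/(2K)\le S_dg\le2K\Phi_T$. Since $\chi$ is nondecreasing, our choices yield
\begin{align*}
&\Phi_{T_+}\le\Phi_T/(2K)\le S_dg&&\text{on }(0,L+b],\\
&\Phi_{T_+}\le1-q\le e^\eta S_dg&&\text{on }[L+b,\infty),\\
&S_dg\le2K\Phi_T\le\Phi_{T_-}&&\text{on }(0,L-B+b],\\
&S_dg\le e^\eta(1-q)\le e^{2\eta}\Phi_{T_-}&&\text{on }[L-B+b,\infty).
\end{align*}
Applying $S_{s-d}$, with \eqref{order} and Proposition \ref{invariance}, we obtain
\[
e^{-2\eta}\Phi_{T_++s-d}\le S_sg\le e^{3\eta}\Phi_{T_-+s-d}.
\]
As $T_\pm-T=O(T^{2/3})=o(s^{2/3})$, the lemma follows from \eqref{shift}.
\end{proof}

\begin{lemma}\label{events}
Let $r\to\infty$, $T=T(r)$ and $s/T\to\infty$. Mark the particles at time $s$ according to $g=\Ind_{(r,\infty)}$ or $g=e^{-r}$, and let $E$ be the event that some particle is marked. Then
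\[
\sup_{x>0}\frac{\P_x(E\,\triangle\,\{\zeta>s+T\})}{u_{s+T}(x)}\to0 .
\]
\end{lemma}

\begin{proof}
Let $E'=\{\zeta>s+T\}$ and $g^*=1-(1-g)(1-u_T)$. The branching property at time $s$ gives
\[
\P_x(E)=S_sg(x),\qquad\P_x(E')=u_{s+T}(x),\qquad\P_x(E\cup E')=S_sg^*(x).
\]
Let $\tau=2L(T)^2$. A union bound gives $S_\tau g\le S_\tau g^*\le S_\tau g+u_{T+\tau}$, and $u_{T+\tau}\le u_T$. By Proposition \ref{entrance} and Theorem \ref{uniform}, both $S_\tau g$ and $S_\tau g^*$ are therefore $\asymp\Phi_T$. Since $\tau=o(s^{2/3})$, Lemma \ref{forget} and \eqref{shift} give
\[
S_sg\simeq S_sg^*\simeq\Phi_{T+s-\tau}\simeq u_{s+T}.
\]
To finish, note that $\P_x(E\triangle E')=2\P_x(E\cup E')-\P_x(E)-\P_x(E')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{yaglom}]
Attach independent exponential variables with mean $1$ to the particles at time $s$, and let $R^*$ be the largest of them. The maximum of $n$ such variables, minus $\log n$, is tight over $n\ge1$. Hence $R^*-\log M(s)$ is tight under $\Q_t$. Since $t^{-2/9}$ and $a_t$ tend to zero, we may replace $\log M(s)$ by $R^*$ in the theorem. Let $Y$ be either $R(s)$ or $R^*$. Then $\{Y>r\}$ is the event $E$ of Lemma \ref{events}, with $g=\Ind_{(r,\infty)}$ or $g=e^{-r}$ respectively.

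Fix $v>0$. Put $T_v=t-s+vt^{2/3}$ and define $r_v$ by $T(r_v)=T_v$. In both parts of the theorem, $T_v\to\infty$ and $s/T_v\to\infty$. Each of the events $\{Y>r_v\}$ and $\{\xi_t>v\}=\{\zeta>s+T_v\}$ is a union over the families of the initial particles. So Lemma \ref{events} and the inequality $u_{s+T_v}\le u_t$ give
\[
\P_{\nu_t}\big(\{Y>r_v\}\triangle\{\xi_t>v\}\big)\le o(1)\sum_{i\in N_0}u_t(X_i(0)).
\]
The sum is at most $-\log\P_{\nu_t}(\zeta\le t)\sim\P_{\nu_t}(\zeta>t)$. Consequently,
\begin{equation}\label{same}
\Q_t\big(\{Y>r_v\}\triangle\{\xi_t>v\}\big)\to0\qquad\text{for every }v>0.
\end{equation}

In part 1, put $n_t(r)=t^{-2/9}r$ and $\varphi(v)=c(\sigma+v)^{1/3}$. In part 2, put $n_t(r)=a_t(r-b_t)$ and $\varphi(v)=cv/3$. By \eqref{Tr}, $r_v=L(T_v)-\log T_v+O(1)$. In part 1 we have $T_v\sim(\sigma+v)t^{2/3}$. In part 2 we have $T_v\sim t-s$ and $L(T_v)-L(t-s)\sim cv/(3a_t)$. In both cases, $n_t(r_v)\to\varphi(v)$.

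Take a grid $0<v_0<\dots<v_k$. By \eqref{same}, with $\Q_t$-probability tending to one, for every $j$,
\[
v_{j-1}<\xi_t\le v_j\quad\text{implies}\quad n_t(r_{v_{j-1}})<n_t(Y)\le n_t(r_{v_j}).
\]
By Proposition \ref{extinction}, the limiting probability that $\xi_t\notin(v_0,v_k]$ can be made as small as we like. Refining the grid makes all the increments $\varphi(v_j)-\varphi(v_{j-1})$ small. Hence $n_t(Y)-\varphi(\xi_t)\to_p0$ under $\Q_t$, for both choices of $Y$. The joint limits now follow from $\xi_t\Rightarrow3V/c$.
\end{proof}

\section{Sub- and supersolutions: proof of Proposition \ref{invariance}}\label{sec:barriers}

We join a sine arch to the wave by taking a minimum or a maximum. This kind of gluing is standard for pulled fronts; see for example \cite{giletti}. Fix $\eps$ with $0<|\eps|\le1$. The construction gives a supersolution if $\eps>0$ and a subsolution if $\eps<0$. Write
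\[
L=L(t),\qquad\ell=L+\tfrac34-\eps,\qquad y=\ell-x .
\]
Then $\ell'=\pi^2/(2L^2)$, $\ell''=O(L^{-5})$, and $\Phi_t(x)=w(-y-\eps)\chi(x/L)$.

\paragraph{The sine arch.}
For $0\le x\le\ell$, let
\[
H(t,x)=\frac\ell\pi\sin\Big(\frac{\pi x}\ell\Big)\exp\Big(-\ell-\frac{\ell'x^2}{2\ell}\Big).
\]
The Gaussian factor is the usual one for an interval of varying length \cite{novikov,roberts,allwright}, and it also appears in \cite[Section 5]{ms}. It makes the cosine terms cancel on differentiation, leaving
\begin{equation}\label{residual}
\big(\partial_t-\tfrac12\partial_x^2\big)H
=\Big(\frac{\pi^2}{2\ell^2}-\ell'+\frac{3\ell'}{2\ell}-\frac{\ell''x^2}{2\ell}\Big)H
=\Big(\frac{\pi^2\eps}{L^3}+O(L^{-4})\Big)H .
\end{equation}
Indeed, up to $O(L^{-4})$, the first two terms in the bracket sum to $-\pi^2(\frac34-\eps)L^{-3}$ and the third equals $\frac34\pi^2L^{-3}$. This is the origin of the constant $3/4$. Define
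\begin{align}
\Uout&=e^x\Big(Ae^\eps H+\Ind_{\{\eps<0\}}e^{-3\ell/2}(e^{x/2}-1)\Big)\nonumber\\
&=Aye^{\eps-y}\chi(x/\ell)\,e^{O(1/L)}+\Ind_{\{\eps<0\}}e^{-3y/2}(1-e^{-x/2}).\label{out}
\end{align}
If $\eps>0$, then \eqref{N} and \eqref{residual} give $\N\Uout\ge0$ for large $t$. If $\eps<0$, then together with \eqref{G} they give, for large $t$,
\[
\N\Uout\le-\tfrac18e^{-3y/2}+C(1+y)^2e^{-2y},
\]
which is negative for large $y$. Note that large $y$ forces large $t$, because $y\le\ell$.

Since $y\chi(x/\ell)\ge\frac2\pi\min\{x,y\}$, the second term in \eqref{out} is $O(e^{-y/2})$ times the first when $y$ is large. By \eqref{tail}, it follows that $\Uout/\Phi_t\to e^{2\eps}$ as $y\to\infty$, uniformly in $x>0$. Thus, for every sufficiently large $y_1$,
\begin{equation}\label{outprop}
\eps\,\N\Uout\ge0\quad\text{and}\quad|\log(\Uout/\Phi_t)|\le4|\eps|\qquad\text{when }y_1\le y<\ell.
\end{equation}

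\paragraph{The wave.}
For $\delta$ with $0<\delta/\eps\le1$, let $\Uin=e^\delta w(\eps-y)$. With $w$ and $w'$ evaluated at $\eps-y$,
\[
\N\Uin=-e^\delta\ell'w'+\big[G(e^\delta w)-e^\delta G(w)\big].
\]
By \eqref{G}, the bracket has the strict sign of $\delta$. So $\N\Uin\le0$ if $\eps<0$. If $\eps>0$ and $y_2$ is fixed, then on $\{y\le y_2\}$ we have $w\in[w(\eps-y_2),1-q]$. There the bracket is bounded away from zero, while $\ell'w'\to0$ uniformly. Also, $\chi(x/L)\to1$ uniformly on $\{y\le y_2\}$, and $\log w$ is $1$-Lipschitz. Thus, for fixed $\delta$ and $y_2$ and all large $t$,
\begin{equation}\label{inprop}
\eps\,\N\Uin\ge0\quad\text{and}\quad|\log(\Uin/\Phi_t)|\le4|\eps|\qquad\text{when }y\le y_2.
\end{equation}

\paragraph{Gluing.}
As $t\to\infty$ with $y>0$ fixed,
\[
e^{y-\eps}(\Uin-\Uout)\to D_\delta(y):=e^\delta h(y-\eps)-Ay-\Ind_{\{\eps<0\}}e^{-\eps-y/2}.
\]
By \eqref{tail}, $D_0(y)\to-A\eps$ as $y\to\infty$. Choose $y_1$ so large that \eqref{outprop} holds and $\eps D_0(y_1)<0$. Next choose $\delta$, with $0<\delta/\eps\le1$, so close to zero that $\eps D_\delta(y_1)<0$. Finally, as $D_\delta(y)\sim(e^\delta-1)Ay$, we can choose $y_2>y_1$ with $\eps D_\delta(y_2)>0$. For $\eps>0$, set
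\[
U_\eps=\begin{cases}\Uin,&y\le y_1,\\ \min\{\Uin,\Uout\},&y_1<y<y_2,\\ \Uout,&y_2\le y\le\ell.\end{cases}
\]
For $\eps<0$, use the maximum instead. For large $t$, the signs of $D_\delta(y_1)$ and $D_\delta(y_2)$ ensure that $U_\eps=\Uin$ near $y=y_1$ and $U_\eps=\Uout$ near $y=y_2$. By \eqref{outprop} and \eqref{inprop}, there is therefore a $T_0$ such that, on $[T_0,\infty)\times[0,\infty)$, the function $U_\eps$ is a supersolution if $\eps>0$ and a subsolution if $\eps<0$. It vanishes at $x=0$ and satisfies $|\log(U_\eps/\Phi_t)|\le4|\eps|$.

\paragraph{Conclusion.}
Let $\eps>0$ and $K=e^{4\eps}$, and take $T_0$ large enough for both $\eps$ and $-\eps$. By \eqref{G} and \eqref{N}, $KU_\eps$ is a supersolution and $K^{-1}U_{-\eps}$ is a subsolution. At any time $T\ge T_0$ they enclose $\Phi_T$. Lemma \ref{comparison} gives, for all $s\ge0$,
\[
K^{-2}\Phi_{T+s}\le K^{-1}U_{-\eps}(T+s,\cdot)\le S_s\Phi_T\le KU_\eps(T+s,\cdot)\le K^2\Phi_{T+s}.
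\]
Taking $\eps\le\eta/8$ proves Proposition \ref{invariance}.\qed

\section{Step and constant data: proof of Proposition \ref{entrance}}\label{sec:entrance}

In this section $r$ is large and $L=L(T)=r+3\log r$, so that $e^{r-L}=r^{-3}$. The term $3\log r$ is Bramson's correction \cite{bramson} at time $r^2$. We obtain it directly.

\subsection{Heat kernel estimates}

Brownian motion killed on leaving $[0,\ell]$ has transition density
\[
k^\ell_t(x,y)=\frac2\ell\sum_{n\ge1}e^{-\pi^2n^2t/(2\ell^2)}\sin\frac{n\pi x}\ell\,\sin\frac{n\pi y}\ell.
\]
Let $d_\ell(x)=x(\ell-x)/\ell\asymp\ell\sin(\pi x/\ell)$. We have $|\sin nz|\le n|\sin z|$, $\sum_{n\ge1} n^2e^{-an^2}\le Ca^{-3/2}$ for $a>0$, and $\sum_{n\ge2}n^2e^{-\pi^2(n^2-1)/2}<1/2$. Hence
\begin{align}
k^\ell_t(x,y)&\le Ct^{-3/2}d_\ell(x)d_\ell(y)&&\text{for }t>0,\label{kup}\\
k^\ell_t(x,y)&\ge C^{-1}\ell^{-3}d_\ell(x)d_\ell(y)&&\text{for }\ell^2\le t\le2\ell^2.\label{klow}
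\end{align}

\subsection{The upper bound}

Let $W(t,x)=e^{r-x}S_tg(x)$. For both choices of $g$ we have $\int_0^\infty W(0,x)\,dx=1$. By \eqref{N} and \eqref{linear},
\[
\partial_tW\le\tfrac12\partial_x^2W,\qquad 0\le W\le\min\{t^{-1/2},e^{r-x}\}.
\]
We claim that
\begin{equation}\label{moment}
\int_0^Ld_L(x)W(L^2,x)\,dx\le C.
\end{equation}
If $g=e^{-r}$, then \eqref{linear} and $\int_0^\infty xk_t(x,y)\,dx=y$ give $\int_0^\infty xW(t,x)\,dx\le1$. This suffices because $d_L(x)\le x$.

If $g=\Ind_{(r,\infty)}$, put
\[
\gamma(t)=r+\tfrac32\log(1+t),\qquad J(t)=\int_0^{\gamma(t)}(\gamma(t)-x)W(t,x)\,dx .
\]
Then $J(0+)=0$ by \eqref{linear}. Integrating by parts, with $W(t,0)=0$ and $\partial_xW(t,0)\ge0$, we get
\[
J'\le\tfrac12W(t,\gamma)+\gamma'\int_0^\gamma W\,dx .
\]
Splitting the last integral according to whether $\gamma-x\le t^{1/4}$ bounds it by $t^{1/4}t^{-1/2}+t^{-1/4}J$. Therefore
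\[
J'\le\tfrac12(1+t)^{-3/2}+\tfrac32(1+t)^{-1}t^{-1/4}(1+J).
\]
Both coefficients are integrable on $(0,\infty)$, so $J\le C$ by Gronwall's inequality. Since $d_L(x)\le L-x\le\gamma(L^2)-x$, this proves \eqref{moment}.

The function $W-r^{-3}x/L$ is a subsolution of the heat equation and is nonpositive at $x=0$ and $x=L$. The maximum principle, \eqref{kup} and \eqref{moment} give, for $0\le x\le L$,
\[
W(2L^2,x)\le r^{-3}\frac xL+\int_0^Lk^L_{L^2}(x,y)W(L^2,y)\,dy\le Cr^{-3}\frac xL(1+L-x).
\]
By \eqref{shape}, this says that $S_\tau g\le C\Phi_T$ on $(0,L]$. On $[L,\infty)$, use $S_\tau g\le1$.

\subsection{The lower bound}

Up to time $L^2$, we use a damped solution of the linear equation, a device taken from Hamel, Nolen, Roquejoffre and Ryzhik \cite{hnrr}. Put $\ell=r+1$. Let $j=r$ if $g=\Ind_{(r,\infty)}$, and $j=0$ if $g=e^{-r}$. Let $H_1$ solve $\partial_tH_1=\frac12\partial_x^2H_1$ on $[0,\ell]$ with zero boundary values and
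\[
H_1(0,x)=e^{-\ell}\sin(\pi(x-j))\Ind_{[j,j+1]}(x).
\]
In both cases, $g_0:=e^xH_1(0,\cdot)\le g$ and $\int_0^\ell d_\ell(x)H_1(0,x)\,dx\asymp e^{-\ell}$. From $H_1\le e^{-\ell}$ and \eqref{kup}, we get $e^xH_1\le C_1(1+t)^{-3/2}$. Let
\[
a(t)=\exp\Big(-C_0C_1\int_0^t(1+s)^{-3/2}\,ds\Big)\ge e^{-2C_0C_1}.
\]
Then $\N(ae^xH_1)\le ae^xH_1\,(a'/a+C_0e^xH_1)\le0$. Lemma \ref{comparison} and \eqref{klow} give, for some $C_2\ge1$,
\begin{equation}\label{first}
S_{L^2}g(x)\ge S_{L^2}g_0(x)\ge a(L^2)e^xH_1(L^2,x)\ge C_2^{-1}e^{x-L}d_\ell(x)\qquad(0\le x\le\ell).
\end{equation}

It remains to widen the interval from $[0,\ell]$ to $[0,L]$. Let $H_2$ solve the same heat equation on $[0,L]$, with zero boundary values and $H_2(0,\cdot)=C_2^{-1}d_\ell\Ind_{[0,\ell]}$. Write $y=L-x$. The maximum principle gives $H_2\le y$. Since $\int_0^\ell d_\ell d_L\asymp L^3$, \eqref{klow} gives $H_2(L^2,\cdot)\ge C_3^{-1}d_L$. The function
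\[
\kappa(x)=x/L-e^{-L/2}(e^{x/2}-1)
\]
is concave and nonnegative at $0$ and $L$, so $0\le\kappa\le x/L$ on $[0,L]$. For $C_4$ large enough, $U=e^{-y}(H_2-C_4\kappa)$ satisfies
\[
\N U\le-\tfrac18C_4e^{-3y/2}+C_0y^2e^{-2y}\le0 .
\]
Moreover, $U\le0$ at both endpoints, and $U(0,\cdot)\le S_{L^2}g$ by \eqref{first}. Lemma \ref{comparison} now gives
\[
S_\tau g(x)\ge U(L^2,x)\ge\frac xL\,e^{-y}\big(C_3^{-1}y-C_4\big)\qquad(0\le x\le L).
\]
By \eqref{shape}, $S_\tau g\ge C^{-1}\Phi_T$ on $(0,L-C_5]$, where $C_5=2C_3C_4+1$. In particular, $S_\tau g(L-C_5)\ge C^{-1}$. Since $g$ is nondecreasing, so is $S_\tau g$, as one sees by translating the whole process. The lower bound therefore extends to $[L-C_5,\infty)$, where $\Phi_T\le1$. This proves Proposition \ref{entrance}.\qed

\end{document}
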